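\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Inner functions and uniform boundedness]{Zero-free inner functions, interpolating Blaschke products and uniform boundedness in $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Lambda_n)$ be a sequence of bounded linear functionals on $H^\infty$ which is bounded at each inner function. Fern\'andez showed that $(\Lambda_n)$ is bounded in norm if the functionals are weak-star continuous. The general case is Problem 7.81 in the collection of Hayman and Lingham. We solve this problem affirmatively. In fact, it is enough to test on the singular inner functions alone, or on the interpolating Blaschke products alone. The proof starts from a form of simultaneous zero-free approximation: a singular inner function can be close to $1$ in $H^2$ and still detect a definite part of the norm of any given functional.
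\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H^\infty$ be the Banach algebra of bounded holomorphic functions on the unit disc $\D$. We also regard it as a closed subalgebra of $L^\infty(\T,m)$, where $m$ is normalized Lebesgue measure on the unit circle $\T$. A function in $H^\infty$ is \emph{inner} if its boundary values have modulus $1$ almost everywhere. The zero-free inner functions are called \emph{singular}. They are the unimodular multiples of the functions
$$
S_\sigma(z)=\exp\biggl(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)\biggr),
$$
where $\sigma$ is a finite positive singular measure. A Blaschke product $B$ with zeros $(z_j)$ is \emph{interpolating} if
$$
\delta(B):=\inf_j\prod_{k\ne j}\rho(z_j,z_k)>0,
\qquad \text{where } \rho(z,w)=\Bigl|\frac{z-w}{1-\overline wz}\Bigr|.
$$
We admit the unimodular constants in both classes, and refer to \cite{garnett} for background.

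The role of inner functions in $H^\infty$ resembles that of characteristic functions in $L^\infty$. Marshall \cite{marshall} proved that the closed unit ball of $H^\infty$ is the norm-closed convex hull of the Blaschke products. Garnett and Nicolau \cite{GN}, building on work of Marshall and Stray \cite{MS}, showed that the interpolating Blaschke products span a dense subspace. Characteristic functions, however, do more than span a dense subspace. By the Nikodym--Grothendieck theorem \cite[Section I.3]{DU}, a family of bounded functionals on $L^\infty$ which is bounded at each characteristic function is bounded in norm.

No density theorem can give a conclusion of this kind by itself. For instance, the finite Blaschke products span a dense subspace of the disc algebra, but the functionals $f\mapsto n\widehat f(n)$ are bounded at each of them and have norms $n$.

Fern\'andez \cite{fernandez} proved the Nikodym--Grothendieck property of inner functions for \emph{weak-star continuous} functionals, that is, for elements of $L^1/H^1_0$; see also \cite{shapiro, FHS}. He asked whether it holds for all of $(H^\infty)^*$. The question is recorded as Problem 7.81 in \cite{HL}, and it reappears in Nygaard's work on thick sets in Banach spaces \cite{nygaard1,nygaard2}. We know of no earlier answer for general functionals. The purpose of this paper is to give one, using the following terminology adapted from \cite{FHS}.

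\begin{definition}
A set $\cS\subset H^\infty$ \emph{decides uniform boundedness} if every family $\mathcal F\subset(H^\infty)^*$ with
$$
\sup_{\Lambda\in\mathcal F}|\Lambda(u)|<\infty\qquad\text{for each }u\in\cS
$$
satisfies $\sup_{\Lambda\in\mathcal F}\|\Lambda\|<\infty$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
The inner functions decide uniform boundedness. The same is true of each of the following smaller classes:
\begin{itemize}
\item[(a)] the singular inner functions;
\item[(b)] the interpolating Blaschke products.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\cS$ be either of the classes {\rm(a)} and {\rm(b)}.
\begin{itemize}
\item[(i)] If $T$ is a bounded operator from a Banach space into $H^\infty$ whose range contains $\cS$, then $T$ is onto.
\item[(ii)] If $\Lambda_n\in(H^\infty)^*$ and $\Lambda_n(u)$ converges for each $u\in\cS$, then $(\Lambda_n)$ converges in the weak topology of $(H^\infty)^*$.
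\item[(iii)] If $\Lambda_n\in(H^\infty)^*$ and $0<\varepsilon_n\to0$, then there is $u\in\cS$ such that $|\Lambda_n(u)|\ge\varepsilon_n\|\Lambda_n\|$ for infinitely many $n$.
\end{itemize}
\end{corollary}

Our first step takes its zero-free form from B\'en\'eteau, Ivrii, Manolaki and Seco \cite{BIMS}. By exponentiating functions of Rudin--Carleson type, they construct zero-free multipliers which are close to $1$ in $H^2$ and yet take prescribed values on a closed null set. Baire's theorem then yields functions with universal optimal polynomial approximants. We need zero-free multipliers which are close to $1$ in $H^2$, are inner, and remain visible to a prescribed functional.

\begin{theorem}\label{simul}
Let $\Lambda\in(H^\infty)^*$ and $0<t\le1/2$. There is a singular inner function $S$ with $S(0)=e^{-t}$ such that
$$
\|S-1\|_{H^2}^2\le 2t\qquad\text{and}\qquad|\Lambda(S)|\ge\frac t5\,\|\Lambda\|.
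$$
\end{theorem}

Infinitely many such functions can be multiplied together. A general functional, unlike a weak-star continuous one, need not be small on a function that is bounded and small in $H^2$, so we cannot estimate its value on the product. We use the product only as a common multiple of its factors. This places all the factors in one Banach space, and we apply Baire's theorem there.

In Section \ref{sec:inner} we prove the first assertion of Theorem \ref{main}, assuming Theorem \ref{simul}. Section \ref{sec:simul} contains the proof of Theorem \ref{simul} and of part (a). Part (b) requires a decomposition of singular measures and is proved in Section \ref{sec:interp}, together with Corollary \ref{cor}. Section \ref{sec:remarks} collects some comments and questions.

\section{Uniform boundedness on inner functions}\label{sec:inner}

In Sections \ref{sec:inner}--\ref{sec:interp} we fix a sequence $(\Lambda_n)$ in $(H^\infty)^*$ with $\|\Lambda_n\|\ge2$ and $\|\Lambda_n\|\to\infty$, and we set
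$$
\cN=\biggl\{f\in H^\infty:\ \lim_{n\to\infty}\frac{\log^+|\Lambda_n(f)|}{\log\|\Lambda_n\|}=0\biggr\}.
$$
This is a linear subspace of $H^\infty$, and it contains every $f$ at which $(\Lambda_n)$ is bounded. Every unbounded family of functionals contains such a sequence. Hence, to prove that a set $\cS$ decides uniform boundedness, it suffices to show that $\cS\not\subset\cN$.

We work with $\cN$ because it is stable under holomorphic averaging.

\begin{lemma}\label{average}
Let $\Phi:\D\to H^\infty$ be bounded and holomorphic. Suppose that for almost every $\omega\in\T$ there is a function $\Phi(\omega)\in\cN$ such that
\begin{equation}\label{radial}
\lim_{r\to1^-}\Lambda_n(\Phi(r\omega))=\Lambda_n(\Phi(\omega))\qquad\text{for every }n.
\end{equation}
Then $\Phi(0)\in\cN$ and $\Phi'(0)\in\cN$.
\end{lemma}

\begin{proof}
The scalar functions $\varphi_n=\Lambda_n\circ\Phi$ are holomorphic and bounded by $C\|\Lambda_n\|$. Their radial limits are $\Lambda_n(\Phi(\omega))$ almost everywhere. Since $\log^+|\varphi_n|$ is bounded and subharmonic,
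$$
\frac{\log^+|\Lambda_n(\Phi(0))|}{\log\|\Lambda_n\|}\le\int_\T\frac{\log^+|\varphi_n(\omega)|}{\log\|\Lambda_n\|}\,dm(\omega).
$$
The integrands are uniformly bounded and tend to $0$ almost everywhere. Thus $\Phi(0)\in\cN$. Applying this conclusion to $(\Phi(\lambda)-\Phi(0))/\lambda$ gives $\Phi'(0)\in\cN$.
\end{proof}

Condition \eqref{radial} is automatic if $\Phi$ is holomorphic near $\overline\D$.

For an inner function $u$, let
$$
K(u)=\{f\in H^\infty:\ u\overline f\in H^\infty\},
$$
where the product is formed on $\T$, and write $f^*=u\overline f$ for $f\in K(u)$. This is a closed subspace of $H^\infty$. It contains the constants and all inner divisors of $u$, and $\|f^*\|_\infty=\|f\|_\infty$. The next formula goes back to Nevanlinna and is familiar from the proof of Marshall's theorem; see \cite{BGM}.

\begin{lemma}\label{nevanlinna}
Let $f\in K(u)$ with $\|f\|_\infty<1$. Then
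$$
\Psi(\lambda)=\frac{\lambda u+f}{1+\lambda f^*}
$$
is an $H^\infty$-valued holomorphic function near $\overline\D$, with $\Psi(0)=f$, and $\Psi(\omega)$ is inner for every $\omega\in\T$.
\end{lemma}

\begin{proof}
The denominator is invertible in $H^\infty$ when $|\lambda|\,\|f\|_\infty<1$. Almost everywhere on $\T$ we have $|1+\omega u\overline f|=|\overline{\omega u}+\overline f|=|\omega u+f|$.
\end{proof}

\begin{proposition}\label{innerprop}
There is an inner function which does not belong to $\cN$.
\end{proposition}

\begin{proof}
Suppose that $\cN$ contains all inner functions. Lemmas \ref{average} and \ref{nevanlinna} show that $\cN$ contains the open unit ball of $K(u)$, for each inner $u$. By linearity,
\begin{equation}\label{KinN}
K(u)\subset\cN\qquad\text{for every inner function }u.
\end{equation}

Choose $n_1<n_2<\cdots$ so that $L_k:=\Lambda_{n_k}$ satisfies $\|L_k\|\ge8^k$. By Theorem \ref{simul} with $t=2^{-k}$, there are positive singular measures $\sigma_k$ with
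\begin{equation}\label{large}
\sigma_k(\T)=2^{-k},\qquad|L_k(S_{\sigma_k})|\ge\frac{2^{-k}}5\,\|L_k\|.
\end{equation}
The measure $\sigma=\sum_k\sigma_k$ is finite and singular. Each $S_{\sigma_k}$ divides $S_\sigma$, and so it is a unit vector of the Banach space $K(S_\sigma)$.

By \eqref{KinN}, the functionals $\|L_k\|^{-1/2}L_k$ are bounded at each point of $K(S_\sigma)$. The Banach--Steinhaus theorem gives a constant $C$ such that
$$
|L_k(S_{\sigma_k})|\le C\|L_k\|^{1/2}\qquad\text{for all }k.
$$
Together with \eqref{large}, this yields $8^{k/2}\le\|L_k\|^{1/2}\le5C\,2^k$, which is false for large $k$.
\end{proof}

This proves the first assertion of Theorem \ref{main}, once Theorem \ref{simul} is established.

\section{Zero-free approximation against a functional}\label{sec:simul}

For $t>0$, let
$$
E_t(\xi)=\exp\Bigl(-t\,\frac{1+\xi}{1-\xi}\Bigr)=e^{-t}(1-2t\xi+\cdots).
$$
If $v$ is a non-constant inner function and $\omega\in\T$, then $\omega v\ne1$ almost everywhere on $\T$, and so $E_t(\omega v)$ is a singular inner function. When $v(0)=0$, its exponent has size $t$ at the origin and blows up where $\omega v$ approaches $1$. These functions resemble the exponentials of \cite{BIMS}. The exceptional set here lies in the maximal ideal space of $L^\infty$, and we choose $\omega$ to make it null for a measure representing the functional.

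\begin{lemma}\label{boundary}
Let $v$ be a non-constant inner function and let $t>0$. The map $\Phi(\lambda)=E_t(\lambda v)$ is holomorphic from $\D$ into the closed unit ball of $H^\infty$, with
$$
\Phi(0)=e^{-t},\qquad\Phi'(0)=-2te^{-t}v.
$$
For each $\Lambda\in(H^\infty)^*$, we have
$$
\lim_{r\to1^-}\Lambda(E_t(r\omega v))=\Lambda(E_t(\omega v))
$$
for all but countably many $\omega\in\T$.
\end{lemma}

\begin{proof}
The first statement follows from the power series of $E_t$.

Let $X$ be the maximal ideal space of $L^\infty(\T)$, and let $\Gamma:L^\infty(\T)\to C(X)$ be the Gelfand isomorphism. By the Hahn--Banach and Riesz theorems, there is a finite complex measure $\mu$ on $X$ such that $\Lambda(f)=\int_X\Gamma f\,d\mu$ for $f\in H^\infty$. Put $V=\Gamma v$, so that $|V|=1$ on $X$. The closed sets
$$
X_\omega=\{x\in X:\ \omega V(x)=1\},\qquad\omega\in\T,
$$
are pairwise disjoint. Hence $|\mu|(X_\omega)=0$ for all but countably many $\omega$. Fix such an $\omega$.

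For $h$ in the disc algebra, polynomial approximation gives $\Gamma(h\circ v)=h\circ V$. We apply this to $h(\xi)=E_t(r\omega\xi)$ with $r<1$, and to $h(\xi)=(1-\omega\xi)E_t(\omega\xi)$. In the second case we may cancel the factor $1-\omega V$ outside $X_\omega$. Thus, for $x\notin X_\omega$,
$$
\Gamma\bigl(E_t(r\omega v)\bigr)(x)=E_t(r\omega V(x))\ \longrightarrow\ E_t(\omega V(x))=\Gamma\bigl(E_t(\omega v)\bigr)(x)
$$
as $r\to1^-$. All these functions are bounded by $1$, so dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simul}]
We may assume that $\Lambda\ne0$. Define $\Lambda'(g)=\Lambda(zg)$. Every $f\in H^\infty$ can be written as $f(0)+zg$ with $\|g\|_\infty\le2\|f\|_\infty$, and so $\|\Lambda\|\le|\Lambda(1)|+2\|\Lambda'\|$. By Marshall's theorem, there is a Blaschke product $B$ with $|\Lambda'(B)|\ge\|\Lambda'\|/2$. The inner function $v=zB$ then satisfies
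$$
v(0)=0,\qquad\|\Lambda\|\le|\Lambda(1)|+4|\Lambda(v)|.
$$

Consider the bounded holomorphic function $\varphi(\lambda)=\Lambda(E_t(\lambda v))$. The numbers $\varphi(0)=e^{-t}\Lambda(1)$ and $\varphi'(0)=-2te^{-t}\Lambda(v)$ have modulus at most $\|\varphi\|_\infty$. Since $e^t(t+2)<5$ for $t\le1/2$, we obtain
$$
\|\Lambda\|\le e^t\Bigl(1+\frac2t\Bigr)\|\varphi\|_\infty<\frac5t\,\|\varphi\|_\infty.
$$
Therefore the radial limits of $\varphi$ exceed $t\|\Lambda\|/5$ in modulus on a set of positive measure. By Lemma \ref{boundary}, there is $\omega\in\T$ for which $S=E_t(\omega v)$ satisfies $|\Lambda(S)|>t\|\Lambda\|/5$. Finally, $S(0)=e^{-t}$ and $\|S-1\|_{H^2}^2=2-2e^{-t}\le2t$.
\end{proof}

The same family of functions gives part (a) of Theorem \ref{main}.

\begin{proposition}\label{singularprop}
There is a singular inner function which does not belong to $\cN$.
\end{proposition}

\begin{proof}
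Suppose that $\cN$ contains all singular inner functions, and let $v$ be a non-constant inner function. By Lemma \ref{boundary}, the map $\Phi(\lambda)=E_1(\lambda v)$ satisfies \eqref{radial} outside a countable set of $\omega$. Lemma \ref{average} gives $\Phi'(0)=-2v/e\in\cN$. So $\cN$ contains all inner functions, contrary to Proposition \ref{innerprop}.
\end{proof}

\section{Interpolating Blaschke products}\label{sec:interp}

Let $\cC$ denote the class of finite products of interpolating Blaschke products. In view of Proposition \ref{singularprop}, part (b) of Theorem \ref{main} follows from the next result.

\begin{proposition}\label{transfer}
If $\cN$ contains all interpolating Blaschke products, then it contains $\cC$ and all singular inner functions.
\end{proposition}

The idea of reaching general inner functions by combining stopping times with averages of Frostman shifts comes from \cite{MS,GN}. We cannot use the approximation theorems proved there, because $\cN$ need not be closed. Every step must be an exact holomorphic average.

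Write $\Delta(z,r)=\{w\in\D:\rho(z,w)<r\}$. Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel and $P[\tau]$ the Poisson integral of a measure $\tau$, so that $|S_\tau|=e^{-P[\tau]}$. We use two classical results.

\smallskip
\noindent\emph{Carleson's theorem} \cite[Theorem VII.1.1 and Lemma VI.3.3]{garnett}. A Blaschke product with zeros $(z_j)$, listed with multiplicity, is interpolating if and only if $\inf_{j\ne k}\rho(z_j,z_k)>0$ and
\begin{equation}\label{carleson}
\sup_{z\in\D}\sum_j\bigl(1-\rho(z,z_j)^2\bigr)<\infty.
\end{equation}

\noindent\emph{Hoffman's lemma} (\cite{hoffman}; see \cite[Lemma X.1.4]{garnett}). Given $\delta,\eta\in(0,1)$, there is $a_0(\delta,\eta)>0$ with the following property. If $c$ is a Blaschke product with $\delta(c)\ge\delta$ and $0<a<a_0(\delta,\eta)$, then $(c+a)/(1+ac)$ is an interpolating Blaschke product, and each of its zeros is at $\rho$-distance less than $\eta$ from a zero of $c$.

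\smallskip
Our first lemma is a variant of an idea in \cite{MS}. It reduces the number of interpolating factors in a product.

\begin{lemma}\label{split}
Let $b$ and $c$ be interpolating Blaschke products. There are a factorization $c=c_1c_2$ into Blaschke products and a number $a\in(0,1)$ such that
$$
b\,c_2\,\frac{\omega c_1+a}{1+a\omega c_1}
$$
is an interpolating Blaschke product for every $\omega\in\T$.
\end{lemma}

\begin{proof}
All distances refer to the metric $\rho$. Choose $s\in(0,1)$ so that distinct zeros of $b$, and likewise distinct zeros of $c$, are at distance at least $s$. Choose $\delta\in(0,1)$ with $\delta\le\delta(c)$, and take $0<a<\min\{s/4,a_0(\delta,s/4)\}$.

Let $c_1$ be formed from those zeros of $c$ which are at distance less than $a/2$ from some zero of $b$, and let $c_2=c/c_1$. Since $\delta(c_1)\ge\delta$, Hoffman's lemma shows that $c_\omega=(\omega c_1+a)/(1+a\omega c_1)$ is interpolating. By Carleson's theorem, it remains to check that the zero sets of $b$, $c_2$ and $c_\omega$ are at positive distance from one another.

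The zeros of $b$ and $c_2$ are at least $a/2$ apart by construction. Let $\zeta$ be a zero of $c_\omega$. There is a zero $z$ of $c_1$ with $\rho(\zeta,z)<s/4$, and a zero $\beta$ of $b$ with $\rho(z,\beta)<a/2$. The Schwarz--Pick lemma gives $\rho(\zeta,z)\ge|c_1(\zeta)|=a$, whence $\rho(\zeta,\beta)>a/2$. The distance from $\zeta$ to any other zero of $b$ is at least $s-s/4-a/2>s/2$. Its distance to any zero of $c_2$ is at least $3s/4$.
\end{proof}

The following criterion is well known. We include the short proof.

\begin{lemma}\label{criterion}
Let $u$ be inner. Suppose that there are $r<1$ and $\gamma>0$ such that every disc $\Delta(z,r)$ contains a point $w$ with $|u(w)|\ge\gamma$. Then $u\in\cC$.
\end{lemma}

\begin{proof}
Write $u=BS_\tau$, where $B$ is a Blaschke product with zeros $(z_j)$. Given $z$, choose $w$ as in the statement. Since $\log(1/x)\ge(1-x^2)/2$ for $0<x\le1$,
$$
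P[\tau](w)+\frac12\sum_j\bigl(1-\rho(w,z_j)^2\bigr)\le\log\frac1\gamma.
$$
Replacing $w$ by $z$ increases each term on the left by a factor of at most $(1+r)/(1-r)$. Thus $P[\tau]$ is bounded, which forces the singular measure $\tau$ to vanish, and \eqref{carleson} holds. In particular, the number of zeros in $\Delta(z,1/2)$ is bounded independently of $z$. The zeros can therefore be divided into finitely many sequences, in each of which the mutual distances are at least $1/2$. Each of these sequences is interpolating by Carleson's theorem.
\end{proof}

We now come to the main construction. It splits a singular measure into finitely many pieces, and enlarges each piece so that its density cannot stay near $1/2$ over many consecutive scales. A \emph{dyadic arc} is the image of an interval $[i2^{-k},(i+1)2^{-k})\subset[0,1)$ under $x\mapsto e^{2\pi ix}$. We write $|Q|=m(Q)$.

\begin{lemma}\label{colour}
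Let $\sigma$ be a positive singular measure with $\sigma(\T)\le1$. There are finite positive singular measures $\sigma_j\le\tau_j$, $1\le j\le80$, such that $\sigma=\sum_j\sigma_j$ and each $\tau=\tau_j$ has the following property: every dyadic arc $Q$ contains a dyadic arc $Q'$ with
\begin{equation}\label{gap}
|Q'|\ge2^{-7}|Q|\qquad\text{and}\qquad\frac{\tau(Q')}{|Q'|}\notin\Bigl(\frac14,1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $D(Q)=\sigma(Q)/|Q|$. Since $\sigma$ is singular, $D(Q)$ tends to $0$ as $Q$ shrinks through the dyadic arcs containing $m$-almost any point. It tends to $\infty$ at $\sigma$-almost every point.

\smallskip
\emph{Step 1: stopping times.} We define \emph{low} and \emph{high} arcs alternately, beginning with the low arc $\T$. If $J$ is low, we declare high the maximal dyadic arcs $I\subset J$ with $D(I)>2$. If $I$ is high, we let $\cL(I)$ be the family of maximal dyadic arcs $J\subset I$ with $D(J)\le1$, and we declare these low. Let $\cH$ be the family of all high arcs.

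By maximality, $D(I)\le4$ for $I\in\cH$. The arcs of $\cL(I)$ cover $I$ up to a set of Lebesgue measure zero. The high arcs selected from a low arc $J$ have total length at most $\sigma(J)/2\le|J|/2$. Summing over generations, we get
\begin{equation}\label{packing}
\sum_{I\in\cH,\ I\subset Q}|I|\le2|Q|\qquad\text{for every dyadic arc }Q.
\end{equation}

For $I\in\cH$, let $F_I=I\setminus\bigcup_{J\in\cL(I)}J$. These sets are pairwise disjoint, and they carry $\sigma$. Indeed, a point at which the densities tend to $\infty$ lies in a smallest low arc. It then lies in a high arc $I$ selected from that low arc, and hence in $F_I$.

Let $x_J\in J$ be the initial endpoint of a dyadic arc $J$, and define
$$
\nu_I=\sigma|_{F_I}+\sum_{J\in\cL(I)}|J|\,\delta_{x_J},\qquad I\in\cH,
$$
where $\delta_x$ is the unit mass at $x$. The measure $\nu_I$ is singular and carried by $I$, and $|I|\le\nu_I(I)\le5|I|$.

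\smallskip
\emph{Step 2: colouring.} For each $k$, list the high arcs of length $2^{-k}$ in counterclockwise order, starting from the point $1$. Give them the colours $1,2,\dots,80,1,2,\dots$ cyclically. Put
$$
\sigma_j=\sum_{I\text{ of colour }j}\sigma|_{F_I},\qquad\tau_j=\sum_{I\text{ of colour }j}\nu_I.
$$
These measures are singular, and they are finite by \eqref{packing}. Clearly $\sigma_j\le\tau_j$ and $\sum_j\sigma_j=\sigma$.

\smallskip
\emph{Step 3: verification of \eqref{gap}.} Fix $j$ and $Q$, and let $R$ be the second half of $Q$. There are three cases.

Suppose first that some arc $I\subset R$ of colour $j$ has $|I|\ge2^{-6}|R|$. Then $\tau_j(I)\ge|I|$, and we take $Q'=I$.

Suppose next that there is an arc $I\supsetneq R$ of colour $j$ such that $R$ is not properly contained in any arc of $\cL(I)$. Then the arcs of $\cL(I)$ which meet $R$ lie in $R$ and cover almost all of it. Hence $\tau_j(R)\ge|R|$, and we take $Q'=R$.

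In the remaining case, let $I\supsetneq R$ have colour $j$. Then $R$ is properly contained in some $J\in\cL(I)$, so $Q\subset J$. The restriction of $\nu_I$ to $J$ is a point mass at $x_J$, and $x_J\notin R$ because $R$ is the second half of $Q$. Thus $\nu_I(R)=0$. It follows that only arcs $I\subset R$ with $|I|\le2^{-7}|R|$ contribute to $\tau_j(R)$.

Let $p_k$ be the number of high arcs in $R$ of length $2^{-k}|R|$. They are consecutive in the list of Step 2, so at most $p_k/80+1$ of them have colour $j$. By \eqref{packing}, $\sum_kp_k2^{-k}\le2$. Therefore
$$
\frac{\tau_j(R)}{|R|}\le5\sum_{k\ge7}\Bigl(\frac{p_k}{80}+1\Bigr)2^{-k}\le5\Bigl(\frac2{80}+\frac1{64}\Bigr)<\frac14,
$$
and again we take $Q'=R$.
\end{proof}

\begin{lemma}\label{plateau}
Let $\tau$ be a finite positive singular measure such that every dyadic arc $Q$ contains a dyadic arc $Q'$ satisfying \eqref{gap}. Then there are $r<1$ and $\gamma>0$ such that every disc $\Delta(z,r)$ contains a point $w$ with
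$$
\bigl|\,|S_\tau(w)|-e^{-1/2}\bigr|\ge\gamma.
$$
\end{lemma}

\begin{proof}
Suppose not. Then there are points $z_n\in\D$ such that $P[\tau]\circ\phi_n\to1/2$ locally uniformly in $\D$, where $\phi_n(w)=(w+z_n)/(1+\overline{z_n}w)$. By the conformal invariance of the Poisson kernel, $P[\tau]\circ\phi_n=P[\mu_n]$, where for Borel sets $A\subset\T$
\begin{equation}\label{pullback}
\mu_n(A)=\int_{\phi_n(A)}P(z_n,\zeta)\,d\tau(\zeta),\qquad
|A|=\int_{\phi_n(A)}P(z_n,\zeta)\,dm(\zeta).
\end{equation}
The positive measures $\mu_n$ converge weak-star to $m/2$. Since $m$ has no atoms, $\mu_n(A)-|A|/2\to0$ uniformly over all arcs $A$.

Let $Q_n$ be a dyadic arc which contains a point of $\T$ nearest to $z_n$ and satisfies
$$
\frac{1-|z_n|}{100}<|Q_n|\le\frac{1-|z_n|}{50}.
$$
For $\zeta\in Q_n$, we have $1\le|\zeta-z_n|/(1-|z_n|)\le1+2\pi/50$. Hence $P(z_n,\cdot)$ varies by a factor of less than $3/2$ on $Q_n$, and it is at least $\frac23(1-|z_n|)^{-1}$ there.

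Choose $Q_n'\subset Q_n$ as in \eqref{gap}, and let $A_n=\phi_n^{-1}(Q_n')$. By \eqref{pullback}, the lengths $|A_n|$ are bounded away from zero, so $\mu_n(A_n)/|A_n|\to1/2$. On the other hand, \eqref{pullback} shows that this ratio is within a factor $3/2$ of $\tau(Q_n')/|Q_n'|$. It is therefore at least $2/3$ or at most $3/8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We first show, by induction on $k$, that $\cN$ contains every product of $k$ interpolating Blaschke products. The case $k=1$ is the hypothesis. For $k\ge2$, write the product as $bcg$, where $b$ and $c$ are interpolating and $g$ is the product of the other $k-2$ factors. With the notation of Lemma \ref{split}, set
$$
\Phi(\lambda)=g\,b\,c_2\,\frac{\lambda c_1+a}{1+a\lambda c_1}.
$$
This map is holomorphic near $\overline\D$. For $\omega\in\T$, the function $\Phi(\omega)$ is a product of $k-1$ interpolating Blaschke products, so it lies in $\cN$. Lemma \ref{average} gives $\Phi'(0)=(1-a^2)\,bcg\in\cN$. Hence $\cC\subset\cN$.

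Now let $\sigma$ be a finite positive singular measure. Write it as a finite sum of singular measures of mass at most $1$, and apply Lemmas \ref{colour} and \ref{plateau} to each summand. We obtain a factorization
$$
S_\sigma=V_1V_2\cdots V_N
$$
into singular inner functions, and singular inner functions $U_j$ divisible by $V_j$, with the following property. There are $r<1$ and $0<\gamma\le1/2$ such that, for each $j$, every disc $\Delta(z,r)$ contains a point $w$ with
\begin{equation}\label{away}
\bigl|\,|U_j(w)|-e^{-1/2}\bigr|\ge\gamma.
\end{equation}

The function $f_j=e^{-1/2}+\frac\gamma2V_j$ belongs to $K(U_j)$ and has norm less than $1$. Let
$$
\Psi_j(\lambda)=\frac{\lambda U_j+f_j}{1+\lambda f_j^*}
$$
be the corresponding family from Lemma \ref{nevanlinna}. Take $\omega\in\T$ and a point $w$ satisfying \eqref{away}. At $w$, the numerator of $\Psi_j(\omega)$ has modulus at least $\gamma-\gamma/2$, and the denominator has modulus at most $2$. So the inner function $\Psi_j(\omega)$ has modulus at least $\gamma/4$ at $w$. By Lemma \ref{criterion},
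\begin{equation}\label{inC}
\Psi_j(\omega)\in\cC\qquad\text{for all }\omega\in\T.
\end{equation}

We claim that, for $k=0,1,\dots,N$,
\begin{equation}\label{induction}
V_1\cdots V_k\,b\in\cN\qquad\text{for every }b\in\cC.
\end{equation}
The case $k=0$ was proved above. Assume the claim for $k-1$, let $b\in\cC$, and put $\Phi(\lambda)=V_1\cdots V_{k-1}\,b\,\Psi_k(\lambda)$. By \eqref{inC} and the induction hypothesis, $\Phi(\omega)\in\cN$ for all $\omega\in\T$. Lemma \ref{average} gives
$$
\Phi(0)=e^{-1/2}\,V_1\cdots V_{k-1}\,b+\frac\gamma2\,V_1\cdots V_k\,b\in\cN.
$$
The first term belongs to $\cN$ by the induction hypothesis, and hence so does the second. This proves \eqref{induction}. Taking $k=N$ and $b=1$, we conclude that $S_\sigma\in\cN$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $T$ is not onto, then $T^*$ is not bounded below. So there are functionals $L_n$ with $\|L_n\|=n$ and $\|T^*L_n\|\le1$. For $u=Ty\in\cS$, we get $|L_n(u)|\le\|y\|$, which contradicts Theorem \ref{main}.

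(ii) If $L$ vanishes on $\cS$, then Theorem \ref{main}, applied to the sequence $(nL)$, shows that $L=0$. Thus $\cS$ spans a dense subspace. The given sequence is bounded in norm by Theorem \ref{main}, so it converges at every point of $H^\infty$. By Bourgain's theorem \cite{bourgain}, weak-star convergent sequences in $(H^\infty)^*$ converge weakly.

(iii) We may assume that all $\Lambda_n$ are non-zero. The functionals $\Lambda_n/(\varepsilon_n\|\Lambda_n\|)$ are unbounded in norm, and hence they are unbounded at some $u\in\cS$.
\end{proof}

\section{Final comments and open questions}\label{sec:remarks}

\begin{enumerate}
\item The linear dependence on $t$ in Theorem \ref{simul} is optimal. For $\Lambda(f)=f'(0)$, every singular inner function with $S(0)=e^{-t}$ satisfies $|\Lambda(S)|\le2te^{-t}$. Likewise, $\varepsilon_n$ cannot be replaced by a positive constant in Corollary \ref{cor}(iii), since the Taylor coefficients of an inner function tend to $0$.

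\item Theorem \ref{main}(b) says that the linear span of the interpolating Blaschke products is a dense barrelled subspace of $H^\infty$. It contains the theorem of Garnett and Nicolau \cite{GN}, which we did not use. The argument does not show that an inner function is a uniform limit of interpolating Blaschke products, which is the problem of Garnett and Jones.

\item Lemma \ref{split} gives no lower bound for the interpolation constants which occur. Fix $\delta\in(0,1)$. We do not know whether the Blaschke products with $\delta(B)\ge\delta$ decide uniform boundedness.

\item Sections \ref{sec:inner} and \ref{sec:simul} depend on the disc mainly through Marshall's theorem and the existence of a common multiple of the functions $S_{\sigma_k}$. It would be of interest to find the corresponding results for the other algebras generated by inner functions that are studied in \cite{BGM}.
\end{enumerate}

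\end{document}
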